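\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{thma*}{Theorem A}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{exm}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\calL}{\mathcal L}
\newcommand{\calR}{\mathcal R}
\newcommand{\calY}{\mathcal Y}
\newcommand{\scrO}{\mathscr O}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\bfG}{\mathbf G}
\newcommand{\Xbar}{\overline X}
\newcommand{\Ybar}{\overline Y}
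\newcommand{\Fsep}{F^{\mathrm{sep}}}
\newcommand{\Belyi}{Bely\u{\i}}
\newcommand{\defi}{\textsf}
\def\phi{\varphi}
\def\ext{\!\mid\!}

\begin{document}

\title{Descent of marked curves and maps by jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Sijsling and Voight that a map of
  curves with a smooth marked point on its source is defined over its field of
  moduli. When the automorphism group is finite, we rigidify by a jet of a
  uniformizer, found one order at a time from Hilbert's Theorem 90; the same
  step handles tame and wild automorphisms. When the group is infinite, we
  first mark general points.
\end{abstract}

\keywords{Descent; field of moduli; marked curves; jets; Hilbert's Theorem 90}

\maketitle

\setcounter{tocdepth}{2}
{\small\tableofcontents}

The Galois action on \Belyi\ maps attaches to each such map a number field, its
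field of moduli. This field lies in every field of definition, but automorphisms
can prevent the map from having a model over it. Birch \cite[Theorem 2]{Birch}
asserted that the obstruction disappears once a point above $\infty$ is marked.
D\`ebes--Emsalem \cite[\S 5]{DE} used Puiseux series to prove statements of this
kind, for curves of genus at least $2$ with automorphism group of order prime to
the characteristic. The general result is the following theorem of
Sijsling--Voight \cite[Theorem A]{SV}.

\begin{thma*}
  Let $F$ be any field, and let
  \[
    (Y, f:Y\to X; Q_1,\dots,Q_n; P_1,\dots,P_m)
  \]
  be a marked map of curves over $\Fsep$. If some $Q_j$ is a smooth point of
  $Y$, then the marked map descends to its field of moduli.
\end{thma*}

The curves may be singular or affine, the field may be imperfect, and the
automorphism group $G$ may be wild or infinite.

For finite $G$, the proof in \cite{SV} rests on the \emph{branches} of the
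quotient map $Y\to G\backslash Y$. These are points of $Y$ with values in the
integral closure of an \'etale local ring in a separable closure of its fraction
field; in the wild case they are represented by generalized power series.
Infinite $G$ is treated there by a case analysis in geometric genus $0$. The
later approach through gerbes, due to Bresciani--Vistoli \cite{BV}, extends to
higher dimension but assumes that the automorphism group is tame.

In this paper we prove Theorem A using only the ordinary local ring of $Y$ at the
marked point. When $G$ is finite, a uniformizer given to high enough order is
fixed by no nontrivial automorphism. So it suffices to choose one without
enlarging the field of moduli, and we do this one order at a time. At each order,
the obstruction lies in $H^1(F,M/V)$, where $M$ is the multiplicative or additive
group of $\Fsep$ and $V$ is a finite subgroup. Since $M/V\simeq M$, it vanishes
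by Hilbert's Theorem 90. No quotient curve or extension of the function field is
needed. When $G$ is infinite, it has an orbit containing almost all points of
$Y$, and marking a point of this orbit shrinks $G$ while preserving the field of
moduli. This reduction makes no distinction by genus or by type of singularity.

Several of the ingredients are known. Rigidifying by a tangent vector goes back
to the tangential base points of Deligne \cite[\S 15]{Deligne}. The first step of
our induction, which suffices in the tame case, is a cocycle form of the fact
that a gerbe with a faithful line bundle is neutral; see Bresciani--Yang
\cite[\S 2]{BY} and Bresciani--Vistoli--Yang \cite{BVY}. The filtration we use is
the one that defines the ramification groups \cite[IV, \S 2]{SerreLF}, and
working through multiplicative and additive layers is the method of Rosenlicht's
theorem on solvable groups \cite[Theorem 10]{Rosenlicht}. What we add is that the
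tame step can be repeated unchanged along the whole filtration, together with the
reduction by general points.

Section \ref{sec:prelim} fixes the conventions. Section \ref{sec:Weil} recalls
Weil descent and Hilbert's Theorem 90 in the forms we need. The proof occupies
section \ref{sec:jets}, and section \ref{sec:examples} illustrates it.

\section{Background, notation, and statement of the main result}
\label{sec:prelim}

\subsection{Definitions and notation}

Throughout, $F$ is a field, $k=\Fsep$, and $\Gamma=\Gal(k\ext F)$. For a
subextension $K$ we put $\Gamma_K=\Gal(k\ext K)$. We follow the conventions of
\cite{SV}. Thus \defi{curves} are separated, geometrically integral,
one-dimensional schemes of finite type over a field, and \defi{maps} between them
are nonconstant, generically separable morphisms. (We will not use the
separability.)

\begin{defn}
  A \defi{marked map} $\calY=(Y,f;\calR)$ over a field consists of a map of
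  curves $f:Y\to X$ and \defi{rigidification data} $\calR$: a list of distinct
  rational points $Q_1,\dots,Q_n$ of $Y$ and a list of distinct rational points
  $P_1,\dots,P_m$ of $X$. An \defi{isomorphism} $\calY\to\calY'$ is a pair of
  isomorphisms $\psi:Y\to Y'$ and $\phi:X\to X'$ that satisfy $\phi f=f'\psi$ and
  match the marked points in order.
\end{defn}

A marked map $\calY$ over $k$ involves finitely many coefficients, so it has a
model over a finite extension of $F$. The subgroup
$\{\sigma\in\Gamma:\sigma(\calY)\simeq\calY\}$ is therefore open, and is the
Galois group of $k$ over its fixed field. That field is the \defi{field of
moduli} of $\calY$, and $\calY$ \defi{descends} if it has a model over it.

\subsection{Statement}

We prove Theorem A in a slightly stronger form.

\begin{thm}\label{thm:main}
  Let $\calY$ be a marked map over $k$. Suppose that one of the marked points of
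  $Y$ is smooth, or that $\Aut(\calY)$ is infinite. Then $\calY$ descends.
\end{thm}

Taking $f$ to be the identity gives the statement for marked curves. Taking $f$
to be a \Belyi\ map with smooth source and $(P_1,P_2,P_3)=(0,1,\infty)$ gives the
statement of Birch.

From now on we fix $\calY$, write $G=\Aut(\calY)$ for its group of automorphisms
over $k$, and enlarge $F$ so that \emph{$F$ is the field of moduli of $\calY$}.

\section{Weil cocycles}\label{sec:Weil}

\subsection{Weil cocycle criterion}

Let $E$ be the group of \defi{semilinear automorphisms} of $\calY$. Its elements
are the pairs $e=(\psi,\phi)$ of automorphisms of the $F$-schemes $Y$ and $X$
that lie over one automorphism of $\Spec k$, satisfy $\phi f=f\psi$, and fix every
marked point. The group $E$ permutes $Y(k)$, viewed as a set of closed points,
and acts on the function field $k(Y)$ by $e(a)=(\psi^{-1})^*a$. The latter action
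is faithful, because it determines $\psi$, and its restriction to $k(X)$
determines $\phi$.

Let $\sigma_e\in\Gamma$ be the restriction of $e$ to $k$. An element of $E$ above
$\sigma$ is the same thing as an isomorphism $\sigma(\calY)\to\calY$. Since $F$ is
the field of moduli, we obtain an exact sequence
\begin{equation}\label{eq:ext}
  1\to G\to E\to\Gamma\to 1,
\end{equation}
and a Weil cocycle is a continuous splitting of it.

To keep track of continuity, fix a model of $\calY$ over a finite extension of
$F$. For every finite Galois extension $K\ext F$ containing that field, base
extension gives a model $\calY_K$ over $K$. The action of $\Gamma_K$ on the
scalars in $\calY=\calY_K\otimes_K k$ then defines a subgroup $S_K\leq E$ that
maps isomorphically onto $\Gamma_K$. Any given element of $k(Y)$ is fixed by
$S_K$ once $K$ is large enough.

\begin{thm}[Weil]\label{thm:Weil}
  If a subgroup $H\leq E$ maps isomorphically onto $\Gamma$ and contains some
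  $S_K$, then $\calY$ descends.
\end{thm}

\begin{proof}
  The subgroup $S_K$ is the kernel of $H\to\Gal(K\ext F)$. Hence
  $H/S_K=\Gal(K\ext F)$ acts semilinearly on $\calY/S_K=\calY_K$. By Galois
  descent (\cite{Weil}, \cite[\S 6.2, Example B]{BLR}), a quasi-projective
  $K$-scheme with such an action comes from $F$, as does any equivariant morphism
  between two of them. Curves are quasi-projective, so this applies to the two
  curves, the map, and the marked points.
\end{proof}

\subsection{Hilbert's Theorem 90}

Hilbert's Theorem 90 and its additive form say that the continuous cohomology
groups $H^1(\Gamma,k^\times)$ and $H^1(\Gamma,k)$ are trivial
\cite[X, \S 1]{SerreLF}.

\begin{lem}\label{lem:90}
  Let $M$ be the multiplicative or the additive group of $k$, and let $V\leq M$
  be a finite $\Gamma$-stable subgroup. Then $M/V\simeq M$ as $\Gamma$-modules.
  In particular, $H^1(\Gamma,M/V)$ is trivial.
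\end{lem}

\begin{proof}
  Let $d=\#V$. Put $\wp(z)=z^d$ in the multiplicative case and
  $\wp(z)=\prod_{v\in V}(z-v)$ in the additive case. Then $\wp\in F[z]$ defines a
  homomorphism with kernel $V$. (In the additive case,
  $\wp(z+w)-\wp(z)-\wp(w)$ has degree less than $d$ in $z$ and vanishes for
  $z\in V$, so it is zero.) For $b\in M$, the roots of $\wp(z)-b$ in an algebraic
  closure form a coset of $V$. There are $d$ of them, so this polynomial is
  separable and its roots lie in $k$. Thus $\wp:M\to M$ is surjective.
\end{proof}

\section{Jets}\label{sec:jets}

\subsection{Definitions}

Suppose that $Q\in Y(k)$ is a smooth marked point. The local ring
$\scrO=\scrO_{Y,Q}$ is a discrete valuation ring with residue field $k$, and $E$
acts faithfully on it. Let $\frakm$ be its maximal ideal, and put
$U_0=\scrO^\times$ and $U_i=1+\frakm^i$ for $i\geq1$.

\begin{defn}
  For $i\geq 0$, the \defi{$i$-jet} of a uniformizer $t\in\scrO$ is its class
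  modulo $\frakm^{i+1}$. We denote the stabilizer of this jet by
  \[
    E_i(t)=\{e\in E: e(t)/t\in U_i\}.
  \]
\end{defn}

We have $E_0(t)=E$. Every $E_i(t)$ contains $S_K$ for $K$ large enough.

\subsection{Galois action and descent}

The next proposition says that a jet of any order can be marked without enlarging
the field of moduli.

\begin{prop}\label{prop:jet}
  Suppose that $G$ is finite. Then for every $i\geq0$ there is a uniformizer $t$
  such that $E_i(t)$ maps onto $\Gamma$.
\end{prop}

\begin{proof}
  For $i=0$ any $t$ will do. Suppose that $H=E_i(t)$ maps onto $\Gamma$, and let
  $N=H\cap G$, so that $H/N=\Gamma$. Put $M=U_i/U_{i+1}$, written
  multiplicatively. If $i=0$, then $M=k^\times$. If $i\geq1$, then
  $a\mapsto1+at^i$ identifies $M$ with the additive group of $k$, and $H$ fixes
  $t^i$ modulo $\frakm^{i+1}$. In both cases, $h\in H$ acts on $M$ as $\sigma_h$
  does on $k$.

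  Let $c(h)\in M$ be the class of $h(t)/t$. Then
  \begin{equation}\label{eq:cocycle}
    c(hh')=c(h)\,h(c(h'))\qquad\text{for all } h,h'\in H.
  \end{equation}
  As $N$ acts trivially on $M$, the restriction of $c$ to $N$ is a homomorphism.
  Its image $V$ is finite, and it is $\Gamma$-stable because \eqref{eq:cocycle}
  gives $c(hgh^{-1})=h(c(g))$ for $g\in N$. By \eqref{eq:cocycle} again, $c$
  induces a cocycle $\Gamma=H/N\to M/V$. This cocycle is continuous, since it is
  trivial on $\Gamma_K$ whenever $S_K$ fixes $t$.

  By Lemma \ref{lem:90} it is a coboundary. That is, there is $u\in U_i$ such
  that, for $t'=ut$, the class $c'(h)$ of
  \[
    \frac{h(t')}{t'}=\frac{h(t)}{t}\cdot\frac{h(u)}{u}
  \]
  lies in $V$ for all $h\in H$. The map $c'$ also satisfies \eqref{eq:cocycle},
  and it agrees with $c$ on $N$. Given $h\in H$, choose $g\in N$ with
  $c(g)=c'(h)^{-1}$. Then $c'(gh)=1$, so $gh\in E_{i+1}(t')$, and
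  $\sigma_{gh}=\sigma_h$. Hence $E_{i+1}(t')$ maps onto $\Gamma$.
\end{proof}

\begin{thm}\label{thm:finite}
  If $G$ is finite and $Y$ has a smooth marked point, then $\calY$ descends.
\end{thm}

\begin{proof}
  Since $G$ is finite and $\bigcap_i\frakm^i=0$, the group $G$ acts faithfully on
  $\scrO/\frakm^{r+1}$ for some $r$. This $k$-algebra is generated by any
  uniformizer $t$, so $E_r(t)\cap G$ is trivial. For $t$ as in Proposition
  \ref{prop:jet}, the group $E_r(t)$ therefore maps isomorphically onto $\Gamma$,
  and Theorem \ref{thm:Weil} applies.
\end{proof}

\begin{rmk}
  Smoothness of $Q$ enters through the fact that $\frakm$ is principal. It cannot
  be dropped when $G$ is finite, by the counterexamples in \cite[Theorem B]{SV}.
\end{rmk}

\begin{rmk}
  In characteristic $p$, the steps with $i\geq1$ could be replaced by the theorem
  that $\Gamma$ has $p$-cohomological dimension at most $1$
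  \cite[II, \S 2.2]{SerreGC}. This is how Kuhlmann--Pank--Roquette \cite{KPR}
  obtain complements to wild inertia groups. The induction above does not need
  this theorem.
\end{rmk}

\subsection{Descent under infinite automorphism group}

Here we do not assume that a smooth point is marked. We begin by recalling why
$G$ is an algebraic group.

For a projective curve $Z$ over $k$, the automorphism functor is represented by a
group scheme $\mathbf{Aut}(Z)$, open in the Hilbert scheme of $Z\times Z$
\cite[4.c]{FGA}, whose Lie algebra is the space of vector fields on $Z$
\cite{MO}. It is of finite type: if $\calL$ is very ample on $Z$, then all graphs
of automorphisms have the same Hilbert polynomial
$d\mapsto2d\deg\calL+\chi(\scrO_Z)$ with respect to $\calL\boxtimes\calL$.

Complete $Y$ and $X$ to projective curves $\Ybar$ and $\Xbar$ by adding finitely
many regular points. The new local rings are discrete valuation rings, so $f$ and
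all automorphisms extend uniquely. Let
$A=\mathbf{Aut}(\Ybar)\times\mathbf{Aut}(\Xbar)$. Then $G$ consists of the pairs
$(\psi,\phi)\in A(k)$ that satisfy $\phi f=f\psi$, fix the marked points, and
preserve the finite sets $\Ybar\setminus Y$ and $\Xbar\setminus X$. These
conditions are closed, so $G$ is Zariski closed in $A(k)$.

We will also use that the $k$-points of a smooth $k$-scheme are dense, as $k$ is
separably closed \cite[\S 2.2]{BLR}. In particular $Y$, being geometrically
reduced, has infinitely many smooth $k$-points.

\begin{lem}\label{lem:orbit}
  If $G$ is infinite, then there is a smooth unmarked point $R\in Y(k)$ whose
  orbit $GR$ contains all but finitely many points of $Y(k)$.
\end{lem}

\begin{proof}
  Let $\bfG$ be the reduced closure of $G$ in $A$. It is a subgroup scheme with
  dense rational points, hence geometrically reduced, hence smooth. We have
  $\bfG(k)=G$, so $\dim\bfG>0$. A nonzero element of its Lie algebra is a pair
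  $(\xi,\eta)$ of vector fields on $\Ybar$ and $\Xbar$. The identity
  $\phi f=f\psi$ holds on $\bfG$ by density, so the derivation $\xi$ of $k(Y)$
  restricts to $\eta$ on $k(X)$. Therefore $\xi\neq0$.

  Choose a smooth unmarked point $R\in Y(k)$ at which $\xi$ does not vanish. The
  orbit map $\bfG\to\Ybar$, $g\mapsto gR$, has surjective differential at the
  identity, so it is smooth on an open neighborhood $\Omega$ of the identity. The
  image of $\Omega$ is open, hence cofinite. Over each $k$-point of this image,
  the fiber of $\Omega$ is smooth and nonempty, so it contains an element of
  $\bfG(k)=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Suppose that $G$ is infinite, and take $R$ as in Lemma \ref{lem:orbit}. For
  $e\in E$, the orbit $G\,e(R)=e(GR)$ is also cofinite in the infinite set
  $Y(k)$, so it equals $GR$. Hence $ge$ fixes $R$ for some $g\in G$. The
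  stabilizer of $R$ in $E$ therefore maps onto $\Gamma$; in other words, adding
  $R$ to $\calR$ does not change the field of moduli. It replaces $G$ by a proper
  subgroup, again closed in $A(k)$. As $A(k)$ is noetherian, after finitely many
  such additions the automorphism group is finite.

  Under either hypothesis of the theorem we thus reach a marked map with field of
  moduli $F$, finite automorphism group, and a smooth marked point on $Y$. It has
  a model over $F$ by Theorem \ref{thm:finite}. Forgetting the added points gives
  a model of $\calY$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Tame descent}

For \Belyi\ maps, and more generally for tame groups, the induction has a single
step.

\begin{exm}
  Suppose that $d=\#G$ is finite and invertible in $k$. The additive group of $k$
  has no $d$-torsion, so $G$ acts faithfully on $\frakm/\frakm^2$ and we may take
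  $r=1$. Choose any uniformizer $t$. For each $\sigma\in\Gamma$, choose any
  $e\in E$ above $\sigma$, and write $e(t)\equiv\lambda_\sigma t\pmod{\frakm^2}$
  with $\lambda_\sigma\in k^\times$. Then $\sigma\mapsto\lambda_\sigma^d$ is a
  continuous cocycle, so $\lambda_\sigma^d=b/\sigma(b)$ for some $b\in k^\times$.
  Above each $\sigma$, exactly one element of $E$ fixes $b^{1/d}t$ modulo
  $\frakm^2$, and these elements form a Weil cocycle.
\end{exm}

\subsection{Wild descent}

In positive characteristic, one map shows the need for both higher jets and
general points.

\begin{exm}
  Let $k$ have characteristic $p>0$, and consider $f(z)=z^p-z$ on $\PP^1$, marked
  at $Q=\infty$. Its automorphisms are the pairs
  \[
    \psi(z)=az+b,\qquad \phi(w)=aw+b^p-b\qquad(a\in\F_p^\times,\ b\in k).
  \]
  So $G$ is infinite although $f$ has degree $p$. (The treatment of infinite
  groups in \cite[\S 3.3]{SV} takes $f$ to be the identity, which is why we have
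  argued for general $f$.) Here Lemma \ref{lem:orbit} holds for any
  $R\neq\infty$.

  Now mark $P=0$ on the target as well. Then $b\in\F_p$, and $G$ has order
  $p(p-1)$. For $t=1/z$ we have $\psi^*t=t/(a+bt)$. The translations fix every
  $1$-jet, so a tangent vector does not rigidify. The induction has
  $V=\F_p^\times$ for $i=0$ and $V=\F_p$ for $i=1$, with $\wp(z)=z^{p-1}$ and
  $\wp(z)=z^p-z$ respectively, and it ends at $r=2$.
\end{exm}

\end{document}
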